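\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\g}{\mathfrak g}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Localization criterion and growth law for nonlocal symmetries of Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The residual symmetry of the Boussinesq equation becomes a Lie point symmetry once a few auxiliary variables are added. It is the simplest of the squared eigenfunction symmetries $\sigma_X$, which are labelled by $sl_3$-valued principal parts $X$ with any number of poles of any order. We determine which of them can be localized, allowing every choice of auxiliary variables. To carry $\sigma_X$ to order $n$ in the group parameter, at least $\kappa(X)n$ auxiliary variables are necessary and $\kappa(X)n+O(1)$ are sufficient, where $\kappa(X)$ is an integer computed from pole orders. It follows that $\sigma_X$ can be localized if and only if, at each pole, $X$ is the principal part of a nilpotent Laurent series. The B\"acklund transformation is then given by a finite determinant. For a large class of $X$ we also find the exact minimal number of variables, which is five for the residual symmetry.
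\end{abstract}

\maketitle

\section{Introduction}

Explicit solutions of nonlinear equations are rare, and symmetry is one of the few general tools that produce them. A Lie point symmetry can be integrated to a transformation between solutions, and it can be used to lower the number of independent variables \cite{olver}. Integrable equations also have nonlocal symmetries, which depend on solutions of a Lax pair or of a B\"acklund transformation (BT). To apply Lie's methods to such a symmetry one first localizes it. One names the nonlocal quantities as new dependent variables, computes how the symmetry acts on them, names the further quantities that appear, and hopes that the process stops.

It does stop in many examples. For the KdV equation this was found by Galas \cite{galas} and, starting from the BT, by Lou, Hu and Chen \cite{lhc}. The underlying loop algebra and loop group were described in \cite{gh,schiff}. Lou \cite{lou} showed that the residue of a truncated Painlev\'e expansion is a nonlocal symmetry. He localized this residual symmetry for several equations and, for KdV, also localized sums of residual symmetries with distinct spectral parameters.

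We study the Boussinesq equation
\begin{equation}\label{bouss}
u_{tt}+u_{xxxx}+6u_x^2+6uu_{xx}=0.
\end{equation}
Liu, Yu and Ren \cite{lyr} localized its residual symmetry and derived the related BT and similarity reductions. Such reductions were taken further in \cite{lxyl}, and other nonlocal symmetries of \eqref{bouss} appear in \cite{rs,rasin}. The paper \cite{lyr} ends by asking for a criterion that tells which nonlocal symmetries can be localized in a closed system.

The general theory of coverings \cite{kv} does not settle this question. It shows that a nonlocal symmetry can always be lifted if infinitely many variables are allowed \cite{khor}. When a particular finite system fails to close, a different or larger one might still do so, because the action on the auxiliary variables is far from unique. We know of no published obstruction for \eqref{bouss} that applies to all finite systems at once.

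Here we answer the question for all squared eigenfunction symmetries $\sigma_X$ of \eqref{bouss}, and we measure how badly localization fails when it fails. Let $N_n$ be the number of auxiliary variables present after $n$ steps of the process. Our main result is that
\[
N_n\ge\kappa(X)\,n
\]
however the variables are chosen, and that $N_n=\kappa(X)n+\mathrm{const}$ for large $n$ with a suitable choice. The integer $\kappa(X)$ is defined in \eqref{kappa}. It vanishes exactly when $X$ consists of principal parts of nilpotent series.

Section II introduces the symmetries and says precisely what a prolongation is. Section III constructs prolongations and integrates the closed ones. That section adapts the dressing method \cite{zs,tu}, in which nilpotent factors have been used before \cite{goer}. Section IV proves a lower bound valid for every prolongation. Section V derives the growth law, the criterion and the exact counts, and Section VI discusses their scope.

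\section{squared eigenfunction symmetries and their prolongations}

Put $y=\sqrt3\,t$. Locally, $u$ solves \eqref{bouss} if and only if there is a function $v$, unique up to a constant, with
\begin{equation}\label{sys}
u_y=\tfrac43v_x-u_{xx},\qquad v_y=v_{xx}-u_{xxx}-\tfrac32uu_x .
\end{equation}
This system is the compatibility condition of the Lax pair $\psi_{xxx}+\frac32u\psi_x+v\psi=\lambda\psi$, $\psi_y=\psi_{xx}+u\psi$ \cite{zakh}. In matrix form the pair reads $\Psi_x=A\Psi$, $\Psi_y=B\Psi$, with
\begin{equation}\label{AB}
A=\begin{pmatrix}0&1&0\\0&0&1\\ \lambda-v&-\frac32u&0\end{pmatrix},\qquad
B=\begin{pmatrix}u&0&1\\ \lambda-v+u_x&-\frac12u&0\\ u_{xx}-v_x&\lambda-v+\frac12u_x&-\frac12u\end{pmatrix}.
\end{equation}
We write $\g=sl_3(\C)$, $E_{ab}$ for the matrix units, $D_x,D_y$ for total derivatives, and $u_k,v_k$ for the $k$-th $x$-derivatives of $u,v$. For a Laurent or Puiseux series, $(\cdot)_-$ is the principal part and $\ord$ is the pole order, so that $\ord z^{-k}=k$. A series without pole is called regular.

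Fix distinct numbers $\mu_1,\dots,\mu_s$ and put $z_j=\lambda-\mu_j$. Let $X=(X_1,\dots,X_s)$, where $X_j\in z_j^{-1}\g[z_j^{-1}]$ is nonzero and has constant coefficients. For solutions $\Psi_j\in SL_3(\C[[z_j]])$ of the Lax pair, set
\begin{equation}\label{P}
P_j=(\Psi_jX_j\Psi_j^{-1})_-,\qquad P=\sum_jP_j,\qquad p=(p_{ab})=\sum_j\Res P_j .
\end{equation}
Then
\begin{equation}\label{Peq}
D_xP_j=[A,P_j]_-,\qquad D_yP_j=[B,P_j]_-,
\end{equation}
and in particular
\begin{equation}\label{peq}
\begin{aligned}
D_xp_{13}&=p_{23}-p_{12},& D_xp_{12}&=p_{22}-p_{11}+\tfrac32up_{13},\\
D_xp_{23}&=p_{33}-p_{22},& D_yp_{13}&=p_{33}-p_{11}+\tfrac32up_{13}.
\end{aligned}
\end{equation}
The entry $p_{13}$ is a combination of products of an eigenfunction and an adjoint eigenfunction, and of $\lambda$-derivatives of such products. The squared eigenfunction symmetry $\sigma_X=(\sigma^u,\sigma^v)$ is
\begin{equation}\label{sigma}
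\sigma^u=-2D_xp_{13}=2(p_{12}-p_{23}),\qquad
\sigma^v=-\tfrac32(D_y+D_x^2)p_{13}=3(p_{22}-p_{33}).
\end{equation}
Symmetries of this kind are well known. We need them in zero curvature form, with
\begin{equation}\label{R}
R=P+R_0,\qquad R_0=p_{13}(E_{21}+E_{32})+(2p_{23}-p_{12})E_{31}.
\end{equation}

\noindent\textbf{Lemma 1.}
Let a dot denote linearization in the direction $\sigma_X$. Then \eqref{Peq} implies
\begin{equation}\label{lin}
\dot A=D_xR-[A,R],\qquad \dot B=D_yR-[B,R],
\end{equation}
and $\sigma_X$ solves the linearization of \eqref{sys}.

\emph{Proof.} From \eqref{AB} and \eqref{Peq},
\[
D_xP-[A,P]=-[E_{31},p],\qquad D_yP-[B,P]=-[E_{21}+E_{32},p].
\]
Also $[A,R_0]=p_{13}(E_{11}-E_{33}-\frac32uE_{31})+(2p_{23}-p_{12})(E_{21}-E_{32})$. With \eqref{peq} this gives $D_xR-[A,R]=-\sigma^vE_{31}-\frac32\sigma^uE_{32}=\dot A$.

Put $W=\dot B-D_yR+[B,R]$. The formulas above give $W_{13}=W_{23}=0$. The identity $D_yA=D_xB-[A,B]$ says that $D_x-\ad A$ and $D_y-\ad B$ commute. Using this and the linearization of the same identity, we get
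\[
D_xW-[A,W]=(D_yA)^{\textstyle\cdot}-D_y\dot A,
\]
where $D_yA$ is expressed through \eqref{sys}. The first two rows of the right side vanish, so the rows of $W$ satisfy $W_{a+1}=D_xW_a+W_aA$ for $a=1,2$. Hence $W_{12}=0$ and $W_{11}=W_{22}=W_{33}$. Since $W$ is traceless, its first row vanishes, and so $W=0$. The right side then vanishes too, which is the linearization of \eqref{sys}. \hfill$\square$

The residual symmetry is the case $s=1$, $X=E_{12}/z$. To see this, put
\begin{equation}\label{phi}
\phi=2(\Psi^{-1}\partial_\lambda\Psi)_{21}\big|_{z=0}.
\end{equation}
Then $\phi_x=2p_{13}$ and $\phi_y=2(p_{12}+p_{23})$. The matrix $p$ has rank one, so $p_{12}p_{23}=p_{13}p_{22}$, and \eqref{peq} yields
\[
u=-\frac{4\phi_x\phi_{xxx}-3\phi_{xx}^2+\phi_t^2}{6\phi_x^2},\qquad \sigma^u=-\phi_{xx}.
\]
These are the singular manifold relation and the residual symmetry of \cite{lyr}.

We now make the localization process precise. All functions are holomorphic germs in finitely many variables. A \emph{prolonged system} with $N$ auxiliary variables consists of \eqref{sys} and equations
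\[
q_{l,x}=Q_l,\qquad q_{l,y}=\tilde Q_l,\qquad l=1,\dots,N,
\]
that are compatible by virtue of \eqref{sys}. The right sides are arbitrary functions of $x,y,q$ and the $u_k,v_k$. This is a finite-dimensional covering in the sense of \cite{kv}.

The system \emph{carries} $\sigma_X$ if it has functions $P_j$ that satisfy \eqref{Peq} and have the form $P_j=(T_jX_jT_j^{-1})_-$, for some functions $T_j$ with values in $SL_3(\C[[z_j]])$. On each solution the $P_j$ are then given by \eqref{P}. We shall see after Lemma 2 that, at generic points, asking for the $P_j$ is no more than asking for $\sigma^u$.

\noindent\textbf{Definition.}
A \emph{prolongation} of $\sigma_X$ is a chain of prolonged systems $\E_1,\E_2,\dots$ together with a vector field $V$, such that
\begin{itemize}
\item $\E_1$ carries $\sigma_X$, and $\E_{n+1}$ is $\E_n$ with some variables added, possibly none;
\item $V$ takes functions on $\E_n$ to functions on $\E_{n+1}$ and commutes with $D_x$ and $D_y$;
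\item $Vx=Vy=0$, $Vu=\sigma^u$ and $Vv=\sigma^v$.
\end{itemize}
The number of auxiliary variables of $\E_n$ is denoted by $N_n$. The symmetry $\sigma_X$ is \emph{localizable} if $N_n$ is bounded for some prolongation.

Thus $\sigma_X$ is localizable exactly when it extends to a symmetry, point or higher, of one finite prolonged system.

For any prolongation, put $f^\epsilon=\sum_n\epsilon^nV^nf/n!$. The map $f\mapsto f^\epsilon$ is a ring homomorphism that commutes with $D_x,D_y$ and turns $V$ into $\partial_\epsilon$. The finite transformation $u^\epsilon$ is defined on $\E_n$ up to order $\epsilon^n$. Define a formal series $G$ by
\begin{equation}\label{G}
\partial_\epsilon G=R^\epsilon G,\qquad G|_{\epsilon=0}=1.
\end{equation}
Its coefficients are rational in $\lambda$, finite at infinity, with poles only at the $\mu_j$. Those of $\epsilon^0,\dots,\epsilon^n$ are functions on $\E_n$. Moreover
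\begin{equation}\label{gauge}
A^\epsilon=GAG^{-1}+(D_xG)G^{-1},
\end{equation}
because by \eqref{lin} both sides solve $\partial_\epsilon\hat A=D_xR^\epsilon-[\hat A,R^\epsilon]$ with initial value $A$.

\section{localization of nilpotent symmetries and the related B\"acklund transformation}

Let $\g_+=\bigoplus_j\g[[z_j]]$. It is its own annihilator in $\bigoplus_j\g((z_j))$ for the invariant pairing
\[
\langle\xi,\eta\rangle=\sum_j\Res\tr(\xi_j\eta_j).
\]
A rational function of $\lambda$ is identified with the list of its expansions at the $\mu_j$, and $z^l\g_+$ means $\bigoplus_jz_j^l\g[[z_j]]$.

\noindent\textbf{Proposition 1.}
Let $Z=X+Y$ with a constant $Y\in\g_+$. Then $\sigma_X$ has a prolongation with
\begin{equation}\label{upper}
N_n=\dim\Big(\sum_{i=0}^n(\ad Z)^i\g_+\Big)\Big/\g_+,
\end{equation}
in which $Vu$, $Vv$ and all $Vq_l$ depend on the auxiliary variables only.

\emph{Proof.} First take all Taylor coefficients of the $\Psi_j$ as variables, and put
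\begin{equation}\label{VPsi}
V\Psi_j=R\Psi_j-\Psi_jZ_j,\qquad Vu_k=D_x^k\sigma^u,\qquad Vv_k=D_x^k\sigma^v .
\end{equation}
This is well defined because $R-\Psi_jZ_j\Psi_j^{-1}$ is traceless and regular at $\mu_j$. By Lemma 1, $V$ commutes with $D_x$ and $D_y$.

For $\xi\in\g_+$, let $\tilde\xi$ be the vector field with $\tilde\xi\Psi_j=\Psi_j\xi_j$ that annihilates the other variables. It commutes with $D_x$ and $D_y$. The set
\[
\mathfrak h_n=\{\xi:\ (\ad Z)^i\xi\in\g_+\ \text{for}\ 0\le i\le n\}
\]
is a Lie subalgebra of $\g_+$ and contains $z^l\g_+$ for large $l$. It is the annihilator of the sum in \eqref{upper}, so its codimension is the number $N_n$ given there. By the Frobenius theorem, the functions of $\Psi$ annihilated by $\mathfrak h_n$ are the functions of $N_n$ independent ones $q_1,\dots,q_{N_n}$. These lists can be chosen nested in $n$. Since $D_xq_l$ and $D_yq_l$ are annihilated by $\mathfrak h_n$ as well, the $q_l$ define a prolonged system $\E_n$.

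For $\xi\in\mathfrak h_1$ we have $\tilde\xi P_j=(\Psi_j[\xi_j,Z_j]\Psi_j^{-1})_-=0$. Hence $\E_1$ carries $\sigma_X$, with $T_j$ given by a local section $\Psi_j(q)$. For the same $\xi$, Eq.~\eqref{VPsi} gives $[\tilde\xi,V]=\widetilde{[Z,\xi]}$. If $\xi\in\mathfrak h_{n+1}$, then both $\xi$ and $[Z,\xi]$ lie in $\mathfrak h_n$. So $\tilde\xi Vf=0$ for every function $f$ on $\E_n$, which means that $Vf$ is a function on $\E_{n+1}$. Finally, $R$, $\sigma^u$ and $\sigma^v$ depend on $\Psi$ alone, by \eqref{sigma} and \eqref{R}. \hfill$\square$

Suppose now that $X_j^3=0$ for all $j$, and take $Z=X$. Then $(\ad X)^5=0$, so $V$ is a Lie point symmetry of the finite system $\E_4$. To integrate it, put $\gamma_j=\exp(\epsilon X_j)$ and choose a factorization
\begin{equation}\label{ab}
\frac{\gamma_j(\lambda)^{-1}\gamma_j(\lambda')-1}{\lambda-\lambda'}=a_j(\lambda)\,b_j(\lambda').
\end{equation}
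Here $a_j$ and $b_j$ are rectangular matrices whose entries are principal parts at $\mu_j$, polynomial in $\epsilon$, and $b_j=0$ at $\epsilon=0$. Such a factorization exists because the left side is a polynomial in $\epsilon$, $(\lambda-\mu_j)^{-1}$ and $(\lambda'-\mu_j)^{-1}$ divisible by each of them. The kernel
\[
\Omega_{ij}(\lambda',\lambda)=\frac{\Psi_i(\lambda')^{-1}\Psi_j(\lambda)-\delta_{ij}}{\lambda-\lambda'}
\]
is regular at $(\lambda',\lambda)=(\mu_i,\mu_j)$. Define a finite block matrix $K$ and a polynomial $\tau$ in $\epsilon$ by
\begin{equation}\label{K}
K_{ij}=\Res_{\lambda'=\mu_i}\Res_{\lambda=\mu_j}b_i(\lambda')\,\Omega_{ij}(\lambda',\lambda)\,a_j(\lambda),\qquad \tau=\det(1-K).
\end{equation}
Determinants built from such kernels are a standard form of the tau function \cite{cgl}.

\noindent\textbf{Theorem 1.}
Let $X_j^3=0$ for all $j$. The finite transformation of the point symmetry $V$ acts on $u,v$ by
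\begin{equation}\label{BT}
\hat u=u+2D_x^2\ln\tau,\qquad \hat v=v+\tfrac32(D_y+D_x^2)D_x\ln\tau .
\end{equation}
For every $\epsilon$, the function $\hat u$ solves \eqref{bouss} wherever $\tau\ne0$.

\emph{Proof.} The principal part of a series $F$ at $\mu_j$, evaluated at $\lambda'$, is $\Res_{\lambda=\mu_j}F(\lambda)/(\lambda'-\lambda)$. Therefore \eqref{ab} gives, for every regular matrix $f$,
\begin{equation}\label{pp}
(f\gamma_j^{-1})_-=-(\Res fa_j)\,b_j\gamma_j^{-1}.
\end{equation}
Let $\Phi$ be the block row $(\Res\Psi_ja_j)$ and $\Phi^*$ the block column $(\Res b_i\Psi_i^{-1})$. Put
\[
U=(U_1,\dots,U_s)=\Phi(1-K)^{-1},\qquad \tilde G=1+\sum_iU_i\,(b_i\Psi_i^{-1})_- .
\]
Near $\mu_j$ we have $\tilde G\Psi_j=f_j+U_jb_j$, where
\[
f_j=\Psi_j+\sum_iU_i\Res_{\lambda'=\mu_i}b_i(\lambda')\Omega_{ij}(\lambda',\lambda)
\]
is regular and $\Res f_ja_j=\Phi_j+\sum_iU_iK_{ij}=U_j$. By \eqref{pp}, $\tilde G\Psi_j\gamma_j^{-1}$ is regular.

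On the other hand, \eqref{G} and \eqref{VPsi} give $\Psi_j^\epsilon=G\Psi_j\gamma_j^{-1}$, which is regular and has a regular inverse. So $\tilde GG^{-1}$ has no poles, and $G=G_\infty\tilde G$ with $G_\infty$ independent of $\lambda$. At infinity $\tilde G=1+\Gamma/\lambda+\cdots$ with $\Gamma=U\Phi^*$. The first two orders of \eqref{G} there are
\[
\partial_\epsilon G_\infty=R_0^\epsilon G_\infty,\qquad \partial_\epsilon\Gamma=G_\infty^{-1}p^\epsilon G_\infty .
\]
Thus $G_\infty$ is lower triangular with unit diagonal, and $\partial_\epsilon\Gamma_{13}=p_{13}^\epsilon$.

Since $D_x\Omega_{ij}=\Psi_i(\lambda')^{-1}E_{31}\Psi_j(\lambda)$, we have $D_xK=\Phi^*E_{31}\Phi$. Hence
\[
\Gamma_{13}=\tr\big((1-K)^{-1}\Phi^*E_{31}\Phi\big)=-D_x\ln\tau .
\]
Inserting $p_{13}^\epsilon=-\partial_\epsilon D_x\ln\tau$ in \eqref{sigma} and integrating in $\epsilon$ shows that $u^\epsilon,v^\epsilon$ are the Taylor series of \eqref{BT}. These series solve \eqref{sys}. As \eqref{BT} is rational in $\epsilon$, it solves \eqref{sys} for all $\epsilon$. \hfill$\square$

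For $X_j=c_jE_{12}/z_j$ one gets $\tau=\det(\delta_{ij}-\epsilon c_i\omega_{ij})$, where $\omega_{ij}$ is the $(2,1)$ entry of $\Omega_{ij}(\mu_i,\mu_j)$. This is the analogue of Lou's multiple transformation for KdV \cite{lou}. For $s=1$ and $c_1=1$ it is $\tau=1-\epsilon\phi/2$, and $\hat u$ is the transformation in Theorem 1 of \cite{lyr}.

\section{a lower bound for arbitrary prolongations}

We now allow any prolongation at all. The idea is that varying $u$ moves $\Psi$ in every direction of $\g_+$, and the auxiliary variables must record each direction that affects $G$. The next two proofs use the descent on the highest derivative that is familiar from the Wahlquist--Estabrook method \cite{we}. Write $\mathcal D=D_x-\ad A$.

\noindent\textbf{Lemma 2.}
Let $\xi_0\in\g$ be nonzero and let $l\ge1$. For all values of the $u_k,v_k$ outside an algebraic hypersurface, the elements $\mathcal D^i\xi_0$, $i\ge0$, span $\g_+/z^l\g_+$.

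\emph{Proof.} Identify $\g_+/z^l\g_+$ with $\g[\lambda]$ modulo $\prod_jz_j^l$. Let $\mathcal T$ be the span of the $\mathcal D^i\xi_0$ over the field of rational functions of the $u_k,v_k$. It suffices to show that $\mathcal T$ is the whole space.

Take the reduced echelon basis $\{e_\alpha\}$ of $\mathcal T$ with respect to a constant basis. The space $\mathcal T$ is stable under $\mathcal D$, and the pivot entries of $D_xe_\alpha$ vanish. Hence
\[
D_xe_\alpha=[A,e_\alpha]-\sum_\beta c_{\alpha\beta}e_\beta,
\]
where the $c_{\alpha\beta}$ are the pivot entries of $[A,e_\alpha]$. Suppose that some entry of the basis is not constant, and let $k\ge0$ be the highest order of a derivative that occurs. Then some left side involves $u_{k+1}$ or $v_{k+1}$, while no right side does. So the $e_\alpha$ are constant.

Their complex span is therefore stable under $\ad A$ for all $u,v$, that is, under the adjoint action of $E_{31}$, $E_{32}$ and $J=E_{12}+E_{23}+\lambda E_{31}$. These three elements generate $\g[\lambda]$. Indeed,
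\[
[J,E_{31}]=E_{21}-E_{32},\qquad [J,E_{32}]=E_{22}-E_{33},\qquad [J,E_{21}]=E_{11}-E_{22},
\]
and the diagonal matrices separate the three terms of $J$. So the span is an ideal containing $\xi_0$. Since $\g$ is simple, it contains $\g$ and then every $\lambda^i\g=[\lambda^i\g,\g]$. \hfill$\square$

With $\xi_0=2(E_{21}-E_{32})$ we have $D_x^i\sigma^u=\langle\mathcal D^i\xi_0,P\rangle$. So at generic points $P$ is determined by $\sigma^u$ and its derivatives, as was claimed in Section II.

To state the bound, let $\Bbbk\supset\C$ be a field with a $\C$-linear derivation $\partial$. Put $\mathcal O=\Bbbk[[z]]$ and $F=\Bbbk((z))$, with $\partial$ acting on coefficients. For $Z\in\g\otimes F$ and $\nabla=\partial-\ad Z$, define
\[
\ell_n(\nabla)=\dim_\Bbbk\Big(\sum_{i=0}^n\nabla^i(\g\otimes\mathcal O)\Big)\Big/(\g\otimes\mathcal O).
\]

\noindent\textbf{Proposition 2.}
Let $\Bbbk=\C((\epsilon))$ and $\partial=\partial_\epsilon$. For every prolongation of $\sigma_X$ there are $Y_j\in\g\otimes\Bbbk[[z_j]]$ such that
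\[
N_n\ge\sum_j\ell_n\big(\partial-\ad(X_j+Y_j)\big)\qquad\text{for all }n.
\]

\emph{Proof.} Fix $n$ and work on $\E_n$ modulo $\epsilon^{n+1}$.

\emph{Step 1.} We show that at generic points the linear map
\[
\Theta:\ \g_+\ni\xi\longmapsto(G\xi G^{-1})_-
\]
has rank at most $N_n$. For a vector field $w$ on $\E_n$ put $\theta(w)=(wG)G^{-1}$, and let $\mathcal D^\epsilon=D_x-\ad A^\epsilon$. Applying $w$ to \eqref{gauge} gives
\begin{equation}\label{var}
wA^\epsilon=G(wA)G^{-1}+\mathcal D^\epsilon\theta(w)+\theta([w,D_x]).
\end{equation}
The left side is regular at every $\mu_j$. Let $\mathcal M$ be the set of expressions
\[
\sum_{l=1}^{N_n}f_l\,\theta(\partial_{q_l})+(\text{terms regular at every }\mu_j),
\]
where the $f_l$ are scalar functions on $\E_n$, independent of $\lambda$ and $\epsilon$.

For $w=\partial_{q_l}$ we have $wA=0$, and $[w,D_x]$ is a combination of the $\partial_{q_{l'}}$. So \eqref{var} shows that $\mathcal D^\epsilon\mathcal M\subset\mathcal M$.

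For $w=\partial_{u_k}$ with $k\ge1$ we again have $wA=0$, and $[w,D_x]$ equals $\partial_{u_{k-1}}$ plus a combination of the $\partial_{q_l}$. So $\theta(\partial_{u_k})\in\mathcal M$ implies $\theta(\partial_{u_{k-1}})\in\mathcal M$. Since $\theta(\partial_{u_k})=0$ for large $k$, we obtain $\theta(\partial_{u_0})\in\mathcal M$.

For $w=\partial_{u_0}$ we have $wA=-\frac32E_{32}$, and $[w,D_x]$ is a combination of the $\partial_{q_l}$. So \eqref{var} gives $GE_{32}G^{-1}\in\mathcal M$. By \eqref{gauge}, $\mathcal D^\epsilon(G\xi G^{-1})=G(\mathcal D\xi)G^{-1}$. Hence $G(\mathcal D^iE_{32})G^{-1}\in\mathcal M$ for all $i$.

The map $\Theta$ vanishes on $z^l\g_+$ for large $l$. By Lemma 2, its image at a generic point is therefore contained in the span of the $N_n$ elements $\theta(\partial_{q_l})_-$.

\emph{Step 2.} Put $\nabla_V=V-\ad R$. By \eqref{G}, $\partial_\epsilon(G^{-1}\eta^\epsilon G)=G^{-1}(\nabla_V\eta)^\epsilon G$ for any matrix function $\eta$. Thus, for $\xi,\eta\in\g_+$,
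\[
\langle\eta^\epsilon,G\xi G^{-1}\rangle=\sum_{i=0}^n\frac{\epsilon^i}{i!}\langle\nabla_V^i\eta,\xi\rangle .
\]
The left side vanishes for $\xi\in\ker\Theta$. So the principal parts of the $\nabla_V^i\eta$, with $i\le n$ and $\eta\in\g_+$, span a space of dimension at most $N_n$ at generic points. Their coefficients form a finite matrix of functions on $\E_n$, and all its minors of size $N_n+1$ vanish identically.

Apply to these minors the homomorphism $f\mapsto f^\epsilon$, now to all orders in $\epsilon$, and evaluate at the base point of the chain. It follows that the principal parts of the $(\partial_\epsilon-\ad R^\epsilon)^i\eta$ span a space of dimension at most $N_n$ over $\Bbbk$. By the Leibniz rule this dimension is $\sum_j\ell_n(\partial-\ad R^\epsilon)$, with $R^\epsilon$ expanded at $\mu_j$ in the $j$-th term. Finally, $R=T_jX_jT_j^{-1}+\text{regular}$ at $\mu_j$. The gauge transformation by $T_j^\epsilon$ preserves $\ell_n$ and turns $R^\epsilon$ into $X_j+Y_j$ with $Y_j$ regular. \hfill$\square$

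\section{growth law and localization criterion}

For a traceless $3\times3$ Laurent series $Z$ with eigenvalues $\zeta_1,\zeta_2,\zeta_3$, put
\[
\kappa_0(Z)=\sum_{a\ne b}\max\{0,\ord(\zeta_a-\zeta_b)\}.
\]
By Gauss's lemma this is the highest pole order among the coefficients of
\[
\det(\zeta-\ad Z)=\zeta^2\Big[\zeta^2\big(\zeta^2-\tfrac32\tr Z^2\big)^2-\Delta(Z)\Big],\qquad \Delta(Z)=\tfrac12(\tr Z^2)^3-27(\det Z)^2 .
\]
Hence $\kappa_0(Z)=\max\{0,\,2\ord\tr Z^2,\,\ord\Delta(Z)\}$. We define
\begin{equation}\label{kappa}
\kappa(X)=\sum_{j=1}^s\ \min_{Y\in\g[[z_j]]}\kappa_0(X_j+Y).
\end{equation}
Only finitely many Taylor coefficients of $Y$ enter each minimum.

Propositions 1 and 2 differ in that $Y$ is constant in the first and depends on $\epsilon$ in the second. We show that this dependence cannot lower the growth rate. We use iterated lattices, as G\'erard and Levelt did to measure irregular singularities \cite{gl}.

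Keep $\Bbbk,\mathcal O,F$ as in Section IV, with $\partial=0$ allowed. A \emph{connection} on a finite-dimensional $F$-space $M$ is an additive map $\delta$ with $\delta(fw)=(\partial f)w+f\delta w$. A \emph{lattice} is the $\mathcal O$-span of a basis. Starting from a lattice $\Lambda_0$, put $\Lambda_{n+1}=\Lambda_n+\delta\Lambda_n$. The connection induces a linear surjection $\Lambda_n/\Lambda_{n-1}\to\Lambda_{n+1}/\Lambda_n$. So the dimensions of these quotients do not increase, and they reach a final value $e(\delta)$. Therefore
\begin{equation}\label{mono}
\dim\Lambda_n/\Lambda_0\ge n\,e(\delta)\ \text{ for all }n,\qquad \dim\Lambda_n/\Lambda_0=n\,e(\delta)+\mathrm{const}\ \text{ for large }n.
\end{equation}
The number $e(\delta)$ does not depend on $\Lambda_0$, since any other lattice lies between some $z^c\Lambda_0$ and $z^{-c}\Lambda_0$, and $\delta$ commutes with $z$. It is also unchanged by a finite extension $F'=\Bbbk'((z^{1/m}))$, provided that dimensions over $\Bbbk'$ are divided by $m$. We adopt this convention.

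The next lemma is Turrittin's formal decomposition for equations with a parameter \cite{turr}. We include a proof because we need a Galois invariant form.

\noindent\textbf{Lemma 3.}
Over a suitable finite Galois extension $F'=\Bbbk'((z^{1/m}))$, the space $M$ is a direct sum of $\delta$-stable subspaces $M_\rho$, indexed by distinct $\rho\in z^{-1/m}\Bbbk'[z^{-1/m}]$. Each $M_\rho$ has a lattice $L_\rho$ stable under $\delta+\rho$, and $L=\bigoplus L_\rho$ can be chosen Galois invariant.

\emph{Proof.} We obtain the decomposition by induction on $\dim M$. The trace of the matrix of $\delta$ is independent of the basis modulo $\mathcal O$, since $\partial f/f\in\mathcal O$ for $f\neq0$. Adding a scalar principal part to $\delta$, we may assume that this trace is regular.

Take a maximal chain of $\delta$-stable subspaces. Each quotient has a basis $w,\delta w,\dots,\delta^{d-1}w$, with $\delta^dw=\sum_{i=1}^dc_i\delta^{d-i}w$. Let $\nu$ be the largest of $0$ and the numbers $(\ord c_i)/i$, over all quotients. Pass to the bases $z^{i\nu}\delta^iw$ and lift them to $M$. Multiply successive blocks by high powers of $z$, so that the off-diagonal blocks of $\delta$ become regular. The matrix of $\delta$ is now $z^{-\nu}(C_0+\text{positive powers of }z)$. If $\nu=0$, the lattice of this basis is stable and no splitting is needed.

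If $\nu>0$, then $C_0$ is a direct sum of companion matrices, not all nilpotent, and it is traceless. It therefore has two distinct eigenvalues. After extending $\Bbbk$, we can write it as two diagonal blocks with disjoint spectra. A change of basis $1+z^cH$ with $c>0$ alters the coefficient of $z^{c-\nu}$ by $[C_0,H]$. All its other contributions, including $z^c\partial H$, have higher order. As $\ad C_0$ is invertible on the off-diagonal blocks, these can be removed order by order. So $M$ splits and the induction applies.

Collect the summands with equal $\rho$, and enlarge $F'$ to a Galois extension. On $M_{\rho'}$ with $\rho'\ne\rho$, the operator $\delta+\rho=(\delta+\rho')+(\rho-\rho')$ raises the pole order of every nonzero vector, measured by $L_{\rho'}$, by $\ord(\rho-\rho')>0$. Hence $M_\rho$ is the set of vectors whose orbit under $\delta+\rho$ stays in some lattice. The Galois group commutes with $\delta$, so it permutes the $M_\rho$ along with their indices. It remains to replace $L$ by the sum of its conjugates. \hfill$\square$

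\noindent\textbf{Proposition 3.}
Let $Z\in\g\otimes F$ and $\nabla=\partial-\ad Z$. If $\partial=0$, then $e(\nabla)=\kappa_0(Z)$. In general there is $Y\in\g\otimes\mathcal O$ with $\kappa_0(Z-Y)\le e(\nabla)$.

\emph{Proof.} Apply Lemma 3 to $\delta=\partial-Z$ on $F^3$. We may regard $\nabla=[\delta,\cdot\,]$ as acting on all $3\times3$ matrices, since the scalar matrices contribute nothing to $e(\nabla)$. Take the lattice
\[
\mathcal L=\operatorname{End}L=\bigoplus_{\rho,\rho'}\operatorname{Hom}(L_\rho,L_{\rho'}).
\]
On the summand $(\rho,\rho')$, the operator $\nabla$ is multiplication by $\rho-\rho'$ plus an operator that preserves the summand. For $\rho\ne\rho'$, each step of the iteration therefore multiplies that summand by $\rho-\rho'$. Hence
\begin{equation}\label{e}
e(\nabla)=\dim(\mathcal L+\nabla\mathcal L)/\mathcal L=\sum_{\rho\ne\rho'}\dim M_\rho\,\dim M_{\rho'}\,\ord(\rho-\rho').
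\end{equation}
If $\partial=0$, then $\rho-Z$ preserves $L_\rho$, so the eigenvalues of $Z$ on $M_\rho$ have principal part $\rho$. In that case \eqref{e} equals $\kappa_0(Z)$.

For general $\partial$, let $\mathcal O'=\Bbbk'[[z^{1/m}]]$. By the elementary divisor theorem, some basis of $\mathcal O'^3$ becomes a basis of $L$ when its vectors are multiplied by powers of $z^{1/m}$. The connection that annihilates this basis preserves both $\mathcal O'^3$ and $L$. Its average $\delta_1$ over the Galois group is a connection with the same property, and it is defined over $F$. Thus $\delta_1=\partial-Y$, where $Y$ has entries in $\mathcal O$.

The operator $[\delta_1,\cdot\,]$ preserves $\mathcal L$, and $\ad(Z-Y)=[\delta_1,\cdot\,]-\nabla$. Consequently
\[
\mathcal L+\ad(Z-Y)\mathcal L=\mathcal L+\nabla\mathcal L .
\]
We may remove the trace of $Y$ without changing $\ad Y$. Now apply \eqref{mono} with $n=1$ to $\ad(Z-Y)$, viewed as a connection for the zero derivation. By the first part and \eqref{e}, this gives $\kappa_0(Z-Y)\le e(\nabla)$. \hfill$\square$

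We can now prove the main result.

\noindent\textbf{Theorem 2.}
Every prolongation of $\sigma_X$ satisfies $N_n\ge\kappa(X)\,n$ for all $n$. There is a prolongation for which $N_n-\kappa(X)\,n$ is constant for large $n$.

\emph{Proof.} By Proposition 2 and \eqref{mono}, $N_n\ge n\sum_je_j$, where $e_j=e(\partial-\ad(X_j+Y_j))$. By Proposition 3 there is $Y_j'\in\g\otimes\Bbbk[[z_j]]$ with $\kappa_0(X_j+Y'_j)\le e_j$. This inequality is a system of polynomial equations, with complex coefficients, for finitely many Taylor coefficients of $Y_j'$. The system has a solution in $\Bbbk$, so by the Nullstellensatz it has one in $\C$. Hence $\kappa(X)\le\sum_je_j$.

For the second statement, use in Proposition 1 a $Y$ that attains the minima in \eqref{kappa}. Then apply \eqref{mono} and Proposition 3 with $\Bbbk=\C$ and $\partial=0$. \hfill$\square$

\noindent\textbf{Theorem 3.}
The following conditions are equivalent.
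\begin{itemize}
\item[(a)] $\sigma_X$ is localizable.
\item[(b)] $\kappa(X)=0$.
\item[(c)] Each $X_j$ is the principal part of a nilpotent matrix in $\g((z_j))$.
\item[(d)] There are constant $S_j\in SL_3(\C[[z_j]])$ such that each $X_j'=(S_j^{-1}X_jS_j)_-$ is strictly upper triangular.
\end{itemize}
If they hold, $\sigma_X$ extends to a Lie point symmetry of a finite prolonged system. Its BT is \eqref{BT}, with $X_j'$ and $\Psi_jS_j$ in place of $X_j$ and $\Psi_j$.

\emph{Proof.} Theorem 2 shows that (a) and (b) are equivalent. If (d) holds, then $X_j$ is the principal part of the nilpotent matrix $S_jX'_jS_j^{-1}$, which gives (c). Clearly (c) implies (b).

Assume (b), fix $j$, and choose $Z=X_j+Y$ with $\kappa_0(Z)=0$. As $Z$ is traceless, its eigenvalues are regular. By the Cayley--Hamilton theorem, $Z$ preserves the lattice $\mathcal O^3+Z\mathcal O^3+Z^2\mathcal O^3$, where $\mathcal O=\C[[z_j]]$. Write this lattice as $S_j\operatorname{diag}(z_j^{n_1},z_j^{n_2},z_j^{n_3})\mathcal O^3$, with $S_j\in SL_3(\mathcal O)$ and $n_1\le n_2\le n_3$. The $(a,b)$ entry of $S_j^{-1}ZS_j$ lies in $z_j^{n_a-n_b}\mathcal O$, so it is regular for $a\ge b$. This proves (d).

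The replacement in the last statement leaves $P_j$ unchanged, and $(X_j')^3=0$. So Theorem 1 applies. \hfill$\square$

\noindent\textbf{Remark.}
The criterion stays the same if only $Vu=\sigma^u$ is prescribed, as is natural for the scalar equation \eqref{bouss}. Let $V$ be a symmetry of a finite system carrying $\sigma_X$, with $Vu=\sigma^u$. Then \eqref{sys} gives $Vv=\sigma^v+c$ with $D_xc=D_yc=0$, and so $(V+c\,\partial_\lambda)A=D_xR-[A,R]$. The derivation $V+c\,\partial_\lambda$ commutes with $D_x$ and preserves regular series. Hence \eqref{gauge} and the rank bound in the proof of Proposition 2 hold with it in place of $V$. We obtain a lattice, strictly larger than $\g\otimes\mathcal O$, that is stable under $\partial_\epsilon+c^\epsilon\partial_z-\ad R^\epsilon$. Its top exterior power is $z^{-d}\mathcal O$ with $d>0$, and this is stable under $\partial_\epsilon+c^\epsilon\partial_z$ only if $c^\epsilon=0$. The base point is arbitrary, so $c=0$.

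When each $X_j$ is a scalar multiple of a constant matrix, the minimum of $N_n$ can be found exactly. This includes every $X$ with simple poles.

\noindent\textbf{Theorem 4.}
Let $X_j=f_jC_j$, with scalar principal parts $f_j$ and $C_j\in\g$. Then every prolongation satisfies
\begin{equation}\label{exact}
N_n\ge\sum_{j=1}^s(\ord f_j)\sum_{i=1}^n\operatorname{rank}(\ad C_j)^i,
\end{equation}
and one prolongation gives equality for all $n$.

\emph{Proof.} Fix $j$, drop it from the notation, and put $k=\ord f$ and $I_i=(\ad C)^i\g$. For $\nabla=\partial-\ad(X+Y)$ with $Y$ regular, and for $\eta\in\g\otimes\mathcal O$,
\[
\nabla^i\eta\equiv(-f)^i(\ad C)^i\eta\pmod{z^{-(i-1)k}\g\otimes\mathcal O}.
\]
These elements span a space of dimension $k\dim I_i$ in $\g\otimes(z^{-ik}\mathcal O/z^{-(i-1)k}\mathcal O)$. Summing over $1\le i\le n$ and using Proposition 2 gives \eqref{exact}. For $Z=X$, the sum in \eqref{upper} is $\sum_iz^{-ik}I_i[[z]]$ at each pole. Since $I_1\supset I_2\supset\cdots$, this gives equality. \hfill$\square$

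For one simple pole, $X=C/z$, there are three cases.

\noindent\textbf{Case 1.} $C$ is nilpotent of rank one.

This is the residual symmetry. The ranks of the powers of $\ad C$ are $4,1,0$, so the smallest closed system has exactly five auxiliary variables over $u,v$. By \eqref{peq} and \eqref{phi}, one may take the variables $\phi,\phi_x,\phi_{xx},\phi_t$ of \cite{lyr} together with $\phi_{xt}$. A sum of $s$ residual symmetries at distinct spectral values needs exactly $5s$ variables, and the confluent symmetry $X=C/z^k$ needs exactly $5k$.

\noindent\textbf{Case 2.} $C$ is nilpotent of rank two.

The ranks are $6,4,2,1,0$. The symmetry is localizable, and the smallest closed system has exactly thirteen auxiliary variables.

\noindent\textbf{Case 3.} $C$ is not nilpotent.

No closed system exists. The minimum of $N_n$ is $6n$ if the eigenvalues of $C$ are distinct. If there is a double eigenvalue, the minimum is $4n$ for diagonalizable $C$, and otherwise it is $4n+3$ for $n\ge2$.

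For example, consider two residual symmetries at the \emph{same} spectral value, with matrices $C_1$ and $C_2$. The sum $C=C_1+C_2$ has $\det C=0$ and $\tr C^2=2\tr C_1C_2$. So the sum of the symmetries is localizable if and only if $\tr C_1C_2=0$. In particular, the localizable symmetries do not form a linear space.

For higher poles, the regular term $Y$ in \eqref{kappa} cannot be omitted. The matrix
\[
X=\frac{\alpha E_{12}}{z^2}+\frac{E_{11}-E_{22}}{z}
\]
is never nilpotent. But $X-\alpha^{-1}E_{21}$ is nilpotent, so $\sigma_X$ is localizable for every $\alpha\ne0$, whereas $\kappa(X)=6$ at $\alpha=0$. In the other direction, both coefficients of $X=E_{12}/z^2+E_{21}/z$ are nilpotent. Here $\ord\tr(X+Y)^2=3$ and $\ord\det(X+Y)\le3$ for every regular $Y$, so $\kappa(X)=9$.

\section{Conclusion and discussion}

For the squared eigenfunction symmetries of the Boussinesq equation, the localization process has only two outcomes. If $X$ consists of principal parts of nilpotent series, the symmetry closes to a Lie point symmetry, and its BT is the rational function \eqref{BT} of the group parameter. Otherwise no finite system closes, and the least possible number of auxiliary variables grows linearly with slope $\kappa(X)$. This answers the question of \cite{lyr} for this class. It also shows that the residual symmetry cannot be localized with fewer than five variables.

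The proofs of the bounds and of the criterion use little that is special to \eqref{bouss}. They need a Lax pair in $sl_r[\lambda]$ and the identities \eqref{lin}, with $R-P$ independent of $\lambda$ and determined by $P$ and the fields. They also need $A$ to be a polynomial in the undifferentiated fields whose coefficients generate $sl_r[\lambda]$, with one field entering through a constant matrix. The standard KdV and AKNS Lax pairs have these properties. For $r=2$ and nilpotent $C$, formula \eqref{exact} gives $2+1=3$, which is the number of auxiliary variables used for KdV in \cite{galas,lou}.

We have kept the $\mu_j$ and $X_j$ constant, and we have not treated nonisospectral master symmetries or the similarity reductions of the larger closed systems. Outside the class of Theorem 4, the size of the smallest closed system is bounded by Propositions 1 and 2, but we do not have a closed formula for it.

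\end{document}
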